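\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bnn}{{\binom{[n]}2}}
\newcommand{\Pf}[2]{\mathcal{P}\hskip-1pt\mathit{f}_{#1}(#2)}
\newcommand{\Ass}[2]{\mathcal{A}\mathit{ss}_{#1}(#2)}
\newcommand{\PV}[2]{\mathrm{Pf}_{#1}(#2)}
\newcommand{\PVplus}[2]{\mathrm{Pf}_{#1}^+(#2)}
\DeclareMathOperator{\Grob}{Grob}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\ini}{in}

\title[Multitriangulations and vertex splitting]{Multitriangulations and
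tropical Pfaffians via vertex splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crespo Ruiz and Santos embedded the complex of $k$-triangulations of the
$n$-gon in the totally positive tropical variety of antisymmetric matrices of
rank at most $2k$, as a union of faces of a Gr\"obner cone $\Grob_k(n)$. We
give a short proof, which uses no Gr\"obner basis of the Pfaffian ideal and no
signed count of matchings. One point of each maximal face is lifted to a matrix
by splitting vertices of a smaller polygon, and a dimension count gives the
rest of the face.

Their theorem also says that these faces exhaust the intersection of
$\Grob_k(n)$ with the tropical variety, and with the prevariety. We show that
this is false on the so-called short facets of $\Grob_k(n)$. We prove it in the
rest of the cone, and for all four-point positive weights.
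\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $k\ge1$ and $n\ge 2k+1$, and label the vertices of a convex $n$-gon by
$[n]$, read modulo $n$. An \emph{edge} is a pair $E=\{i,j\}$ of vertices, and
its \emph{length} $|E|=|i-j|$ is their cyclic distance. Two edges \emph{cross}
if their four endpoints are distinct and alternate along the boundary.

\subsection*{Multitriangulations}

\begin{definition}
A \emph{$(k+1)$-crossing} consists of $k+1$ pairwise crossing edges. A graph or
multigraph without one is \emph{$(k+1)$-free}, and a \emph{$k$-triangulation}
is a maximal $(k+1)$-free graph.
\end{definition}

The $(k+1)$-free graphs form a simplicial complex $\Ass kn$, the extended
multiassociahedron. An edge belongs to some $(k+1)$-crossing exactly when its
length exceeds $k$, and it is then called \emph{relevant}. We write
$\overline T$ for the set of relevant edges of $T$. Capoyleas and
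Pach~\cite{CapPac} proved that every $k$-triangulation satisfies
\begin{equation}\label{eq:count}
|T|\le k(2n-2k-1).
\end{equation}
Equality always holds \cite{DKM,Naka}, but we need only the bound, which is
reproved in Remark~\ref{rem:count}.

\subsection*{Pfaffians and tropical varieties}

Let $\K$ be a field. The \emph{Pfaffian} of a set $U\subset[n]$ of size $2k+2$
is
\[
f_U=\sum_M(-1)^{\operatorname{cr}(M)}\prod_{\{a,b\}\in M}x_{ab},
\]
where $M$ runs over the (perfect) matchings of $U$ and $\operatorname{cr}(M)$
is the number of crossings in $M$. Exactly one matching is a $(k+1)$-crossing,
and we call it $M_U$. The $f_U$ generate an ideal $I_k(n)$, whose zero set
$\Pf kn$ consists of the antisymmetric $n\times n$ matrices (with zero
diagonal) of rank at most $2k$.

For a weight vector $v\in\R^\bnn$, the initial form $\ini_v(f)$ collects the
terms of $f$ of maximum weight. As in~\cite{CreSan}, we consider four sets of
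weights:
\begin{itemize}
\item the \emph{prevariety} $\PV kn$, where no $\ini_v(f_U)$ is a single term;
\item the \emph{tropical variety} $\trop(\Pf kn)\subset\PV kn$, where
$\ini_v(I_k(n))$ has no monomials;
\item for $\K=\C$, its \emph{totally positive part} $\trop^+(\Pf kn)$, where
$\ini_v(I_k(n))$ has no nonzero polynomial with positive real coefficients;
\item the cone $\Grob_k(n)$, where $M_U$ has maximum weight among the matchings
of $U$, ties allowed, for every $U$.
\end{itemize}
We put $\PVplus kn=\PV kn\cap\Grob_k(n)$. The vectors in $\Grob_1(n)$ are
called \emph{four-point positive}.

For $n\ge2k+3$ the cone $\Grob_k(n)$ is simplicial modulo its lineality space,
with a facet for each edge of length at least two (\cite[Theorem~2.9]{CreSan},
or Proposition~\ref{prop:cone} below). A facet is \emph{long} if its edge is
relevant and \emph{short} otherwise. The \emph{face of a graph} $G$ is the
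intersection of the facets whose edges are not in $G$. Let $\Sigma_k(n)$ be the
union of the faces of all $(k+1)$-free graphs. This fan realizes $\Ass kn$,
with the edges of length one accounting for the lineality space.

\subsection*{This paper}

The main theorem of Crespo Ruiz and Santos \cite[Theorem~1.9]{CreSan}, which
extends the case $k=1$ due to Speyer and Williams~\cite{SpeWil}, asserts that
\begin{equation}\label{eq:claim}
\Sigma_k(n)=\PVplus kn=\Grob_k(n)\cap\trop(\Pf kn)\subset\trop^+(\Pf kn).
\end{equation}
Our aim is a simpler proof, but the statement first needs a correction.

\begin{example}\label{exm:first}
Let $k=2$ and $n\ge7$. Take $v_{13}=v_{24}=v_{35}=-1$ and all other entries
zero. No $M_U$ uses these three pairs, so $v\in\Grob_2(n)$. At least six of the
fifteen matchings of each $U$ avoid them, so $v\in\PVplus2n$. However, by
Proposition~\ref{prop:cone} the smallest face containing $v$ is that of the
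$3$-crossing $\{n,3\},\{1,4\},\{2,5\}$. Hence $v\notin\Sigma_2(n)$.
\end{example}

Section~\ref{sec:short} shows that the second equality and the inclusion in
\eqref{eq:claim} can fail too. So we do not prove \eqref{eq:claim} as written.
We prove all that it says about the points of $\Sigma_k(n)$, and we show that
the exceptions are confined to the short facets.

\begin{theorem}[See Theorem~\ref{thm:lift} and Corollary~\ref{cor:converse}]
\label{thm:main}
Let $n\ge2k+3$.
\begin{enumerate}
\item Over every field,
$\Sigma_k(n)\subset\Grob_k(n)\cap\trop(\Pf kn)\subset\PVplus kn$. Over $\C$,
moreover, $\Sigma_k(n)\subset\trop^+(\Pf kn)$.
\item If $v\in\PVplus kn$ lies on no short facet, or is four-point positive,
then $v\in\Sigma_k(n)$.
\end{enumerate}
\end{theorem}

For $k=1$ there are no short facets, and this is \eqref{eq:claim}. In general,
a $k$-triangulation contains all edges of length at most $k$, so the relative
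interior of its face misses the short facets. This gives the corrected form of
\eqref{eq:claim}.

\begin{corollary}
Let $n\ge 2k+3$, and let $\Grob_k^\circ(n)$ be $\Grob_k(n)$ without its short
facets. With bars denoting closures,
\[
\Sigma_k(n)=\overline{\Grob^\circ_k(n)\cap\PV kn}
=\overline{\Grob^\circ_k(n)\cap\trop(\Pf kn)}\subset\trop^+(\Pf kn).
\]
\end{corollary}

The difficulty lies in part (1). Its proof in~\cite{CreSan}, the only one we
know of, has two ingredients. The first is that the Pfaffians form a Gr\"obner
basis for these weights, which goes back to Jonsson and Welker~\cite{JonWel}.
The second is that, for generic $v\in\Sigma_k(n)$, every $U$ has as many even
as odd matchings of maximum weight. This takes five lemmas on accordions and
maximal edges in $k$-triangulations, followed by a sign-reversing involution
\cite[Section~3.3]{CreSan}.

We use neither ingredient. Given a $k$-triangulation $T$, we look at just one
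Pfaffian for each edge missing from $T$, chosen so that its initial form is a
binomial. These binomials cut out a torus of dimension $|T|\le\dim\Pf kn$. It
follows that the whole face of $T$ is in the tropical variety, and is totally
positive, as soon as one particular point of it is in the tropical variety
(Lemma~\ref{lemma:one-point}). That point comes from the $(n-1)$-gon by
splitting vertices (Lemma~\ref{lemma:shift}), and splitting a vertex amounts to
taking a linear combination of two vectors (Lemma~\ref{lemma:split}).

No result of~\cite{CreSan} is assumed. Besides linear algebra, we quote only
three textbook facts about arbitrary homogeneous prime ideals, stated in
Section~\ref{sec:facts}.

\section{The cone of weights that select the crossings}

\subsection{Separation vectors and matchings}

We use the coordinates of \cite[Section~2.2]{CreSan}. \emph{Side $a$} of the
polygon joins the vertices $a-1$ and $a$. The indices of $x_{ab}$ and $v_{ab}$,
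and the elements of the sets $U$, are regarded as sides. So graphs consist of
\emph{edges}, while matchings consist of \emph{pairs} of sides.

An edge $E=\{i,j\}$ divides the sides into two \emph{arcs}, $\{i+1,\dots,j\}$
and $\{j+1,\dots,i\}$. Let $d(E)\in\R^\bnn$ be the indicator vector of the
pairs that $E$ separates, and let $d(G)=\sum_{E\in G}d(E)$ for a multigraph
$G$. With the convention $v_{aa}=0$, put
\[
w_E(v)=\tfrac12\,(v_{i,j}+v_{i+1,j+1}-v_{i,j+1}-v_{i+1,j}).
\]
If $\sigma_a=\pm1$ records which arc of an edge $E'$ contains $a$, then
$d(E')_{ab}=(1-\sigma_a\sigma_b)/2$, and so
$w_E(d(E'))=-(\sigma_i-\sigma_{i+1})(\sigma_j-\sigma_{j+1})/4$. This is $1$ if
$E=E'$ and $0$ otherwise. Hence the $d(E)$ form a basis, and
$v=\sum_Ew_E(v)\,d(E)$. The \emph{support} of $v$ is the graph of edges with
$w_E(v)\ne0$.

The vector $\lambda_a=d(\{a-1,a\})$ indicates the pairs containing $a$. It
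gives equal weights to all matchings of a set $U$, so the span $L_n$ of the
$\lambda_a$ lies in $\Grob_k(n)$. If $A$ is an arc of $E$ and the $e_{ab}$ are
the standard basis vectors, then
\begin{equation}\label{eq:arc}
d(E)=\sum_{a\in A}\lambda_a-2\sum_{\{a,b\}\subset A}e_{ab}.
\end{equation}

Call a matching of $U$ \emph{optimal} for $v$ if it has maximum weight. Since
$M_U$ is optimal for all vectors of $\Grob_k(n)$, a matching is optimal for a
sum of such vectors if and only if it is optimal for each summand.

\begin{lemma}\label{lemma:cut}
A matching $M$ of $U$ is optimal for $d(E)$ whenever some arc of $E$ contains
no pair of $M$. In particular, $d(E)\in\Grob_k(n)$.
\end{lemma}

\begin{proof}
If $A$ is that arc, then $M$ has weight $|A\cap U|$, and no matching has more.
This applies to $M_U$, because pairs contained in different arcs do not cross.
\end{proof}

For a relevant edge $E=\{i,j\}$, let
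$b_E=x_{i,j}x_{i+1,j+1}-x_{i,j+1}x_{i+1,j}$.

\begin{lemma}\label{lemma:binomial}
Let $K$ be a $(k+1)$-crossing and let $E\in K$. There is a set $U$ such that,
for every $v\in\Grob_k(n)$:
\begin{enumerate}
\item $w_E(v)\ge0$.
\item The initial form of $f_U$ for $v+\epsilon\,d(K)$ is a single term, for
all $\epsilon>0$.
\item If $w_E(v)=0$, the initial form of $f_U$ for $v+d(K\setminus\{E\})$ is a
monomial times $\pm b_E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endpoints of $K$ cut the boundary into $2k+2$ paths. Form $U$ by choosing a
side in each, taking $i,i+1,j,j+1$ in the four paths that end at a vertex of
$E=\{i,j\}$. Two elements that are $\ell\le k+1$ steps apart in $U$ are
separated by exactly $\ell$ edges of $K$. So the pairs separated by all edges
of $K$ are those of $M_U$, which proves (2).

The only other pairs separated by all edges of $K\setminus\{E\}$ are
$\{i+1,j\}$ and $\{i,j+1\}$. Thus $d(K\setminus\{E\})$ has just two optimal
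matchings: $M_U$, and the matching $M'$ in which these two pairs replace
$\{i,j\}$ and $\{i+1,j+1\}$. The $v$-weight of $M_U$ minus that of $M'$ is
$2w_E(v)$, and $M'$ has one crossing fewer than $M_U$. This gives (1) and (3).
\end{proof}

\subsection{Long and short facets}

The next statement is \cite[Theorem~2.9]{CreSan}, and the matching in its proof
is a variant of the one used there. Let $g_E=d(E)$ if $|E|\ge k+2$, and let
$g_E=-e_{i+1,i+\ell}$ if $E=\{i,i+\ell\}$ with $2\le\ell\le k+1$.

\begin{proposition}\label{prop:cone}
For $n\ge2k+3$, the vectors $g_E$ are a basis modulo $L_n$, and
$\Grob_k(n)=L_n+\sum_E\R_{\ge0}\,g_E$. If $E$ is relevant, the facet opposite
to $g_E$ is given by $w_E=0$.
\end{proposition}

\begin{proof}
Each $g_E$ is in $\Grob_k(n)$, either by Lemma~\ref{lemma:cut} or because the
pairs in $M_U$ have length greater than $k$. Conversely, let $v\in\Grob_k(n)$.
Applying \eqref{eq:arc} to the smaller arc of each edge of length at most
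$k+1$, we get
\[
v=\lambda+\sum_{|E|\ge k+2}w_E(v)\,d(E)-\sum_{|a-b|\le k}s_{ab}\,e_{ab},
\qquad\lambda\in L_n.
\]
Here $w_E(v)\ge0$ by Lemma~\ref{lemma:binomial}(1). To see that $s_{ab}\ge0$,
rotate the labels so that $2\le a<b=k+2$, and consider this matching of
$U=[2k+2]$:
\[
M=\{\{a,b\}\}\cup\{\{c,c+k+2\}:1\le c<a\}\cup\{\{c,c+k+1\}:a<c\le k+1\}.
\]
Its only pair of length at most $k$ is $\{a,b\}$, since $n\ge 2k+3$. Any two of
its pairs cross, except for $\{a,b\}$ and $\{c,c+k+2\}$ with $c<a$. So, if both
arcs of an edge contain a pair of $M$, one arc lies strictly between some $c$
and $c+k+2$, and the edge has length at most $k+1$. By Lemma~\ref{lemma:cut},
$M$ is optimal for every $d(E)$ with $|E|\ge k+2$. Hence $s_{ab}$ is the
$v$-weight of $M_U$ minus that of $M$, which is nonnegative.

The $\binom n2$ vectors $\lambda_a$ and $g_E$ therefore span all the $d(E)$,
and form a basis. Finally, for relevant $E$ the formula for $w_E$ involves no
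pair of length at most $k$, except that of $g_E$ when $|E|=k+1$. So $w_E$ is
positive on $g_E$ and zero on the rest of this basis.
\end{proof}

The facet opposite to $g_E$ is the one labelled by $E$ in the introduction. As
$(k+1)$-crossings use only relevant edges, we obtain
\begin{equation}\label{eq:sigma}
\Sigma_k(n)=\{v\in\Grob_k(n):\text{the support of $v$ is $(k+1)$-free}\}.
\end{equation}

\begin{corollary}\label{cor:converse}
Part (2) of Theorem~\ref{thm:main} holds.
\end{corollary}

\begin{proof}
Suppose that the support of $v$ contains a $(k+1)$-crossing $K$, so that
$w_E(v)>0$ for $E\in K$. We claim that $v-\epsilon\,d(K)\in\Grob_k(n)$ for
small $\epsilon>0$. If $v$ is on no short facet, this follows from
Proposition~\ref{prop:cone}. If $v$ is four-point positive, then $w_E(v)\ge0$
whenever $|E|\ge2$, by Lemma~\ref{lemma:binomial}(1) with $k=1$. These
inequalities persist for $v-\epsilon\,d(K)$, and Lemma~\ref{lemma:cut} gives
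the claim. Now Lemma~\ref{lemma:binomial}(2) shows that $v\notin\PV kn$.
\end{proof}

\begin{remark}
This is the argument in \cite[Theorem~3.9]{CreSan}, with the condition
$v-\epsilon\,d(K)\in\Grob_k(n)$ made explicit. It is this condition that fails
in Example~\ref{exm:first}.
\end{remark}

\section{The faces of $k$-triangulations in the tropical variety}

\subsection{The prime ideal of $\Pf kn$}\label{sec:facts}

Initial ideals only grow when the field or the ideal is enlarged. So, to prove
part (1) of Theorem~\ref{thm:main}, we may take $\K$ algebraically closed and
replace $I_k(n)$ by its radical $P$. We do so throughout this section.

The points of $\Pf kn$ are the matrices $(\omega(p_a,p_b))_{a,b}$, where
$p_1,\dots,p_n\in\K^{2k}$ and $\omega$ is the standard symplectic form. Hence
$P$ is prime. If the leading $2k\times2k$ block is invertible, the first $2k$
rows are otherwise arbitrary and determine the matrix. Thus
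\begin{equation}\label{eq:dim}
\dim\Pf kn=\binom n2-\binom{n-2k}2=k(2n-2k-1).
\end{equation}

Let $\F$ be the field of generalized power series in $t^{-1}$, with real
exponents and coefficients in $\K$. It is algebraically closed. We write $\deg$
for the largest exponent of $t$ in a series, with $\deg0=-\infty$. The
following facts hold for every homogeneous prime ideal $P$ over $\K$ and all
real weight vectors $u,v$.
\begin{enumerate}
\item[(F1)] $\ini_{v+\epsilon u}(P)=\ini_u(\ini_v(P))$ for all small
$\epsilon>0$ \cite[Corollary~2.4.10]{MacStu}.
\item[(F2)] Every irreducible component of $V(\ini_v(P))$ has dimension
$\dim V(P)$ \cite[Lemma~2.4.12]{MacStu}.
\item[(F3)] The set of $v$ for which $\ini_v(P)$ has no monomials is closed. It
consists of the degree vectors of the zeros of $P$ with coordinates in
$\F\setminus\{0\}$ \cite[Theorem~3.2.3]{MacStu}.
\end{enumerate}

\subsection{From one point to a whole face}

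\begin{lemma}\label{lemma:one-point}
Let $T$ be a $k$-triangulation with $d(\overline T)\in\trop(\Pf kn)$. Then
every $v\in\Grob_k(n)$ with support contained in $T$ lies in $\trop(\Pf kn)$,
and in $\trop^+(\Pf kn)$ if $\K=\C$.
\end{lemma}

\begin{proof}
Let $Y\subset(\K^*)^\bnn$ be defined by $b_E=0$ for all $E\notin T$. It is the
common kernel of the characters with exponent vectors $2w_E$, $E\notin T$. For
an arc $A$ of such an edge $E$, equation \eqref{eq:arc} shows that the integer
vector $-\sum_{\{a,b\}\subset A}e_{ab}$ is sent to $1$ by $2w_E$ and to $0$ by
the other $2w_{E'}$, $E'\notin T$. So these characters are part of a lattice
basis, and $Y$ is a subtorus, irreducible of dimension $|T|$. Its ideal
$J\subset\K[x]$ is spanned by the binomials $x^\alpha-x^\beta$ with
$\alpha-\beta$ an integer combination of those exponent vectors. Since
$w_E(v)=0$ for $E\notin T$, we have $\ini_{\pm v}(J)=J$.

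Put $u=d(\overline T)$ and $v_s=u+sv$ for $s\ge0$. By maximality of $T$, each
$E\notin T$ lies in a $(k+1)$-crossing $K\subset\overline T\cup\{E\}$. The
vector $v_s-d(K\setminus\{E\})$ is in $\Grob_k(n)$, and $w_E$ vanishes on it.
By Lemma~\ref{lemma:binomial}(3), $\ini_{v_s}(P)$ contains a monomial times
$b_E$. Therefore
\[
V(\ini_{v_s}(P))\cap(\K^*)^\bnn\subset Y\qquad\text{for all }s\ge0.
\]

The set $S=\{s\ge0:v_s\in\trop(\Pf kn)\}$ is closed and contains $0$. For
$s\in S$ the left-hand side above is nonempty, by the Nullstellensatz. By (F2),
\eqref{eq:dim} and \eqref{eq:count} its dimension is at least $|T|$, so it
equals $Y$. That is, $\ini_{v_s}(P)\subset J$. Now (F1) gives, for small
$\epsilon>0$,
\[
\ini_{v_s\pm\epsilon v}(P)=\ini_{\pm v}(\ini_{v_s}(P))
\subset\ini_{\pm v}(J)=J.
\]
As $J$ has no monomials, $S$ is also open in $[0,\infty)$. Hence
$S=[0,\infty)$, and for small $\epsilon>0$
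\[
\ini_u(\ini_v(P))=\ini_{v+\epsilon u}(P)=\ini_{v_{1/\epsilon}}(P)\subset J.
\]
So $\ini_u(f)$ vanishes at $(1,\dots,1)\in Y$ for every $f\in\ini_v(P)$. Such
an $f$ can be neither a monomial nor a nonzero polynomial with positive
coefficients.
\end{proof}

\subsection{Splitting vertices}

By (F3), a multigraph $G$ on the $n$-gon has $d(G)\in\trop(\Pf kn)$ if and only
if there are vectors $p_a\in\F^{2k}$, one for each side, such that
\[
\deg\omega(p_a,p_b)=d(G)_{ab}\qquad\text{for all }a\ne b.
\]
We then say that $G$ is \emph{liftable}.

\begin{definition}
To \emph{split} a vertex is to replace it by two vertices $y,y'$ joined by a
new side, and to distribute its edges between them so that no edge at $y$
crosses an edge at $y'$. To \emph{contract} a side, whose endpoints are not
joined by an edge of the multigraph, is to identify these endpoints.
\end{definition}

\begin{lemma}\label{lemma:split}
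Splits and contractions preserve liftability.
\end{lemma}

\begin{proof}
Neither operation changes the number $d_{ab}$ of edges separating two sides
that are present both before and after it. So for a contraction we just discard
a vector.

For a split, let $c$ be the new side, with $a,y,c,y',a'$ consecutive along the
boundary. Let $\alpha$ and $\alpha'$ be the numbers of edges at $y$ and $y'$.
Given a side $b\ne c$, suppose that $N$ edges at $y$ and $N'$ edges at $y'$
separate $b$ from $c$. The edges separating $a$ from $c$ are exactly those at
$y$, and similarly for $a'$ and $y'$. Hence
\[
d_{cb}=d_{ab}-\alpha+2N=d_{a'b}-\alpha'+2N'.
\]
An edge counted by $N$ would cross an edge counted by $N'$, so one of the two
numbers is zero. Thus $d_{cb}=\max\{d_{ab}-\alpha,\ d_{a'b}-\alpha'\}$. For
$b=a$ we have $N'=0$, so the first term can be omitted, and likewise the second
for $b=a'$. Take
\[
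p_c=t^{-\alpha}p_a+\gamma\,t^{-\alpha'}p_{a'},\qquad\gamma\in\K^*.
\]
For each $b$, at most one value of $\gamma$ makes the leading terms cancel in
$\omega(p_c,p_b)$. Avoiding these values gives $\deg\omega(p_c,p_b)=d_{cb}$ for
all $b\ne c$.
\end{proof}

The remaining step is combinatorial, and is proved in
Section~\ref{sec:shift}.

\begin{lemma}\label{lemma:shift}
For $n\ge2k+2$, every $(k+1)$-free set $G$ of relevant edges of the $n$-gon is
obtained by splits and contractions from a $(k+1)$-free multigraph $G'$ on the
$(n-1)$-gon.
\end{lemma}

\begin{theorem}\label{thm:lift}
Let $n\ge2k+1$. Every $v\in\Grob_k(n)$ with $(k+1)$-free support lies in
$\trop(\Pf kn)$, and in $\trop^+(\Pf kn)$ if $\K=\C$.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=2k+1$ the ideal is zero. For larger $n$, extend
the support of $v$ to a $k$-triangulation $T$, and apply
Lemma~\ref{lemma:shift} to $G=\overline T$. The vector $d(G')$ is in
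$\Grob_k(n-1)$ and has $(k+1)$-free support, so $G'$ is liftable by induction.
Then $\overline T$ is liftable by Lemma~\ref{lemma:split}, and
Lemma~\ref{lemma:one-point} applies.
\end{proof}

By \eqref{eq:sigma}, this proves part (1) of Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lemma:shift}}\label{sec:shift}

\begin{proof}
Label the vertices $0,\dots,n-1$ and write edges as $(i,j)$ with $i<j$. All
edges of $G$ have $j>k$, since they are relevant. Put $m_0=0$ and
\[
m_{i+1}=\min\{j>m_i:(i,j)\in G\}\qquad(0\le i\le k),
\]
with $\min\emptyset=\infty$. Then $m_{k+1}=\infty$, as otherwise the edges
$(i,m_{i+1})$ would form a $(k+1)$-crossing. \emph{Move} each edge $(i,j)\in G$
with $i\le k$ and $j>m_i$ to $(i+1,j)$. All edges at $0$ move, and no edge at
$k$ does. The result is a multigraph $G'$ on the vertices $1,\dots,n-1$. For
$1\le i\le k$, an edge $(i,j)$ of $G'$ satisfies
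\begin{equation}\label{eq:threshold}
j\ge m_i\ \text{ if it was moved},\qquad j\le m_i\ \text{ if it was not}.
\end{equation}

By \eqref{eq:threshold}, we can split each vertex $i=1,\dots,k$ of $G'$ into
$i^-<i^+$, giving the moved edges to $i^-$ and the others to $i^+$. Contracting
the sides from $i^+$ to $(i+1)^-$, for $1\le i<k$, returns every moved edge to
its place. So we recover $G$, with $1^-$ as the vertex $0$.

Suppose that $G'$ has a $(k+1)$-crossing $(i_0,j_0),\dots,(i_k,j_k)$, with
$i_0<\dots<i_k<j_0<\dots<j_k$. Some of these edges were moved; let $(i_r,j_r)$
be the last one. Then $i_r\le k$ and $m_1<\dots<m_{i_r}\le j_r$. For each
$q\le r$, replace $(i_q,j_q)$ by
\[
\bigl(i_q-1,\ \max\{j_q,m_{i_q}\}\bigr).
\]
By \eqref{eq:threshold} this is an edge of $G$: it is the original edge if
$(i_q,j_q)$ was moved, and $(i_q-1,m_{i_q})$ if not. Both endpoints still
increase strictly with $q$. The first ones have decreased, the second ones have
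not decreased, and $j_r$ is unchanged. Together with the edges of index $q>r$,
we get a $(k+1)$-crossing in $G$, a contradiction.
\end{proof}

\begin{remark}\label{rem:count}
The same construction proves \eqref{eq:count}. Let $h\le k$ be the last index
with $m_h$ finite. A moved edge becomes irrelevant, or duplicates another edge,
only if it is $(i,m_{i+1})$ with $0\le i<h$. An unmoved edge becomes irrelevant
only if it is $(i,i+n-k-1)$, with $i\le k$. This forces $i>h$, because
$m_i<i+n-k-1$ for $i\le h$. So $G'$ has at least $|G|-k$ distinct relevant
edges, and $|G|\le k(n-2k-1)$ by induction. Adding the $kn$ irrelevant edges
gives \eqref{eq:count}.
\end{remark}

\begin{remark}
The passage from $G$ to $G'$ is a version of the flattening of a star of Pilaud
and Santos \cite[Section~7]{PilSan}, who also use it to count edges; see
\cite{DKM,Naka} for the earlier counts. We have phrased it so that no theory of
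stars is needed. Combining neighbouring vectors, as in
Lemma~\ref{lemma:split}, is the bridge operation of total positivity.
Arkani-Hamed, Lam and Spradlin \cite[Section~14]{ALS} apply its tropical
version to positive tropical Pl\"ucker vectors. What we add is that bridges
undo a flattening, and that by Lemma~\ref{lemma:one-point} a single lift for
each $k$-triangulation, with no control of signs, is enough.
\end{remark}

\section{Counterexamples on the short facets}\label{sec:short}

This section is not needed for Theorem~\ref{thm:main}. It shows that the two
relations in \eqref{eq:claim} not refuted by Example~\ref{exm:first} also fail
on the closed cone. We abbreviate $\{a,b\}$ to $ab$, and write $e_F$ for the
indicator vector of a set $F$ of pairs.

\begin{example}[A point of the variety that is not totally positive]
Let $k=2$, $n=7$ and $F=\{12,13,16,24,35,56\}$. These pairs have length at most
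two, so $v=-e_F\in\Grob_2(7)$. The relabelling
$(1,2,3,4,5,6)\mapsto(4,5,2,6,1,3)$ sends $F$ to $F'=\{12,13,24,34,45,56\}$.
The support of $-e_{F'}$ has only two relevant edges, $\{7,3\}$ and $\{1,4\}$.
Relabellings preserve the tropical variety, so $v\in\trop(\Pf27)$ by
Theorem~\ref{thm:lift}. But $v\notin\trop^+(\Pf27)$, because
\[
-\ini_v(f_{[6]})=x_{14}x_{25}x_{36}+x_{15}x_{23}x_{46}+x_{15}x_{26}x_{34}.
\]
\end{example}

\begin{example}[A point of the prevariety that is not in the variety]
Let $k=4$ and $n=14$. Let $H$ consist of the edges $\{2,10\}$, $\{3,11\}$,
$\{6,12\}$ and $\{7,13\}$. Let $F$ consist of all pairs in $[9]$ of length at
most four, except $34$ and $67$. Put $v=d(H)-e_F\in\Grob_4(14)$.

For $U=[9]\cup\{c\}$ with $10\le c\le 14$, exactly three matchings avoid $F$,
and all of them use $5c$. In each, the four edges of $H$ separate $2$, $3$, $3$
and $2$ of the remaining pairs. So all three are optimal, and
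\begin{equation}\label{eq:three}
\ini_v(f_U)=\pm x_{5c}\bigl(x_{16}x_{27}x_{38}x_{49}
\pm x_{34}x_{67}(x_{18}x_{29}-x_{19}x_{28})\bigr).
\end{equation}
The edge $E=\{1,8\}$ forms a $5$-crossing with $H$, and $w_E(e_F)=0$. By
Lemma~\ref{lemma:binomial}(3), $\ini_v(I_4(14))$ contains a monomial times
$x_{18}x_{29}-x_{19}x_{28}$. By \eqref{eq:three} it then contains a monomial,
so $v\notin\trop(\Pf4{14})$.

To see that $v\in\PV4{14}$, suppose that $M_U$ is the only optimal matching of
some $U$. If $a,a'$ are consecutive in $U$ and $b,b'$ are their partners in
$M_U$, then, with cyclic ranges of summation,
\[
0<v_{ab}+v_{a'b'}-v_{ab'}-v_{a'b}
=2\sum_{a\le i<a'}\ \sum_{b\le j<b'}w_{\{i,j\}}(v).
\]
So the support of $v$ contains a $5$-crossing $K$ whose endpoints alternate
with the sides in $U$. The relevant edges in the support are those of $H$ and
the edges $E_i=\{i,i+5\}$, $0\le i\le4$, where $0$ stands for $14$. Since
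$|H|=4$, some $E_i$ is in $K$. The four vertices $i+1,\dots,i+4$ are then
endpoints of $K$, and they include $4$ or $5$. The only available edge at $4$
is $E_4$, and the only one at $5$ is $E_0$. By the same argument each of these
two forces the other, so both are in $K$. No edge of $H$ crosses both, and
hence $K=\{E_0,\dots,E_4\}$. This means that $U=[9]\cup\{c\}$, contradicting
\eqref{eq:three}.
\end{example}

\end{document}
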